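# Semiclassical four-point functions in $AdS_5\times S^5$ beyond factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large string tension, the correlator of two heavy and two light operators in planar $\mathcal N=4$ SYM is built from 3-point data at its leading order $\lambda$. We compute the connected term, of order $\sqrt\lambda$, for non-BPS heavy operators. For two axions and any classical string, it is a finite sum of worldsheet contact integrals. The same holds for two chiral primaries of any charge, polarized orthogonally to a string in $AdS_5\times S^3$. For strings at rest in $AdS_5$ both results are elementary functions, which depend on the heavy state only through $\Delta$ and $\lambda\partial_\lambda\Delta$. Two dilatons also exchange worldsheet fluctuations. We evaluate this exchange for three-spin circular strings, obtaining the full correlator through next-to-leading order, and for the large-spin folded string. The latter result also gives the null quadrangular Wilson loop with two Lagrangian insertions at strong coupling. We check the results against the supergravity Mellin amplitude and the operator product expansion.

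## 1 Introduction

Operators whose charges scale as $\sqrt\lambda$ are described at strong coupling by classical strings. The 3-point function of two such "heavy" operators and one "light" supergravity operator is obtained by evaluating the light vertex operator on the classical solution [1–3]. Buchbinder and Tseytlin [4] extended this to two light operators and found $G_4=G_3G_3/G_2$ at the leading order $\lambda/N^2$. More examples were treated in [5]. It was understood later that the classical solution must be averaged over its moduli [6].

In this approximation the two light operators do not interact. The stress tensor is missing from their OPE, and the approximation gives zero whenever the 3-point functions vanish. Interactions first appear at order $\sqrt\lambda/N^2$.

For half-BPS heavy operators this order can be read off from supergravity correlators [7–9], whose string corrections have also been studied [9,10]. Its analogue is known for the supersymmetric Wilson line [11] and for giant gravitons [12]. For non-BPS cusps on a Wilson line, correlators with light operators inserted on the line were recently computed in [13]. We are not aware of such a computation for a non-BPS closed string.

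Here we compute this term in the following cases:

- two axions and an arbitrary classical string, eq. (3.4);
- two chiral primaries of any charge $j\ge2$, polarized orthogonally to a string in $AdS_5\times S^3$, eq. (4.3);
- two dilatons and a three-spin circular string, eq. (4.10), or a large-spin folded string, eq. (4.15).

The last formula also gives the Wilson loop with two Lagrangian insertions, which was computed through two loops at weak coupling in [14]. At strong coupling a single insertion was treated in [15].

We let the string probe the geometry created by the two light operators. This is the idea used with supergravity probes of bubbling geometries in [16]. The backgrounds we need are standard [17–19]. What is new is the response of a non-BPS string to them and the resulting correlators. We assume AdS/CFT and work in the usual semiclassical expansion.

Section 2 sets up the expansion and Section 3 treats dilatons and axions. Section 4 derives the chiral primary formula and evaluates the examples. Section 5 compares the results with independent data, and Section 6 discusses consequences and limitations. Two appendices contain a gravitational calculation and some integrals.

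## 2 Semiclassical correlators with two heavy operators

We place the heavy operator, of dimension $\Delta\sim\sqrt\lambda$, and its conjugate at $\tau=\mp\infty$ on $\mathbb R\times S^3$. The light operators $O_3,O_4$ are unit-normalized and sit at $(\tau_i,\hat n_i)$. We study

$$\mathcal R=G_4/G_2-\langle O_3O_4\rangle \tag{2.1}$$

at order $1/N^2$. The flat-space correlator follows on multiplying by $({\rm x}_{12}/{\rm x}_{1i}{\rm x}_{2i})^{\Delta_i}$ for $i=3,4$.

Let $Y$ and $X$ be embedding coordinates of Euclidean $AdS_5$ and of $S^5$, and let $P_i$ be the null vectors of the light insertions. With $t=\tau_3-\tau_4$ and $\cos\theta=\hat n_3\cdot\hat n_4$, define

$$K_i=\frac1{-2P_i\cdot Y},\qquad D=-2P_3\cdot P_4=2(\cosh t-\cos\theta),\qquad \xi=DK_3K_4 . \tag{2.2}$$

The cross-ratios of [4] are $u=De^{-t}$ and $v=e^{-2t}$.

We will also use global coordinates $(T,r)$ in which the *light* operators are at $T=\mp\infty$. In them $K_{3,4}=e^{\mp T}/\sqrt{D(1+r^2)}$, so

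$$\xi=\frac1{1+r^2},\qquad A\equiv dT=\tfrac12d\ln\frac{K_4}{K_3},\qquad B\equiv\frac{r\,dr}{1+r^2}=-\tfrac12d\ln\xi . \tag{2.3}$$

Turn on sources $\epsilon_3,\epsilon_4$ for the light operators. In the planar limit, $\mathcal R$ is the $\epsilon_3\epsilon_4$ coefficient of the normalized sphere 2-point function of the heavy vertex operators in the resulting background. At large $\lambda$ this background solves type IIB supergravity. It has no $B$-field in our cases, so the bosonic string action is

$$I=\frac{\sqrt\lambda}{2\pi}\int d^2\sigma\,e^{\phi/2}\sqrt\gamma=I_0+\epsilon_3I_3+\epsilon_4I_4+\epsilon_3\epsilon_4I_{34}+\dots \tag{2.4}$$

Here $\gamma$ is induced from the Einstein metric. The perturbations below vanish at the heavy insertion points and do not modify the heavy vertex operators.

Every term in (2.4) is of order $\sqrt\lambda$, so a connected worldsheet diagram with $L$ loops is of order $\lambda^{(1-L)/2}$. Expanding around the unperturbed solution gives

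$$\mathcal R=\langle\!\langle\mathcal V_3\mathcal V_4\rangle\!\rangle+\mathcal R^c,\qquad 
\mathcal R^c=\big\langle\!\big\langle-I_{34}+\delta I_3\cdot(\delta^2I_0)^{-1}\cdot\delta I_4\big\rangle\!\big\rangle+O(\lambda^0). \tag{2.5}$$

The double bracket is the average over moduli [6]. The quantity $\mathcal V_i=-I_i+O(\lambda^0)$ is the one-point function at fixed moduli, including its loop corrections. If it does not depend on the moduli, the first term is the factorized expression of [4]. Fermions enter $\mathcal R^c$ only through loops.

The operator $\delta^2I_0$ has zero modes along the moduli. We use (2.5) only in three situations where this causes no ambiguity.

1. If $I_i$ and $\delta I_i$ vanish, (2.5) is first-order perturbation theory. The average includes time translations, so the string acts as a stationary source.
2. For circular strings, the moduli are cyclic coordinates on which $I_i$ does not depend. We eliminate them at fixed charges.
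3. For infinitely long strings, the zero modes are not normalizable and the moduli label boundary conditions.

In conformal gauge, define the contact integrals

$$\mathcal P_k=\int d^2\sigma\,(\partial Y)^2K_3^kK_4^k,\quad 
\mathcal S_k=\int d^2\sigma\,(\partial X)^2K_3^kK_4^k,\quad 
\mathcal Q_k=\int d^2\sigma\,\partial K_3^k\cdot\partial K_4^k . \tag{2.6}$$

The string equation $\partial^2Y=(\partial Y)^2Y$ implies, for the pull-backs of $A$ and $B$,

$$\partial\cdot(\xi^kB)=\xi^k\big[(\partial Y)^2-A^2-(2k+1)B^2\big].$$

The left side integrates to zero. Since also $k^2\int\xi^k(B^2-A^2)=D^k\mathcal Q_k$, we find

$$\int\xi^kB^2=\frac{D^k}{2k+2}\Big(\mathcal P_k+\frac{\mathcal Q_k}{k^2}\Big),\qquad
\int\xi^kA^2=\frac{D^k}{2k+2}\Big(\mathcal P_k-\frac{2k+1}{k^2}\mathcal Q_k\Big). \tag{2.7}$$

## 3 4-point correlators with two dilaton or axion operators

The dilaton $\phi$, the axion $\chi$ and the 5d metric form a consistent truncation in which the $S^5$ stays round:

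$$R_{mn}+4g_{mn}=\tfrac12\big(\partial_m\phi\,\partial_n\phi+e^{2\phi}\partial_m\chi\,\partial_n\chi\big),\quad 
\nabla^2\phi=e^{2\phi}(\partial\chi)^2,\quad \nabla\cdot(e^{2\phi}\nabla\chi)=0 . \tag{3.1}$$

A unit-normalized operator creates the profile

$$\varphi_i=\frac{2\sqrt3}{N}K_i^4 . \tag{3.2}$$

Two dilatons or two axions source the same metric at order $\epsilon_3\epsilon_4$. Appendix A derives it, together with the normalization in (3.2):

$$\delta g=\frac{16}{3N^2D^4}\Big[(\xi^2+2\xi^3)B^2-(\xi+\xi^2+\xi^3)A^2\Big]. \tag{3.3}$$

**Axions.** For $\chi=\epsilon_3\varphi_3+\epsilon_4\varphi_4$, the dilaton equation is solved by $\phi=\epsilon_3\epsilon_4\varphi_3\varphi_4$, because $\nabla^2\varphi_i=0$. This solution is regular and normalizable. The axion does not appear in (2.4), so $I_3=I_4=0$ and

$$I_{34}=\frac{\sqrt\lambda}{4\pi}\int d^2\sigma\Big[\delta g_{mn}\,\partial y^m\!\cdot\partial y^n+\tfrac12\varphi_3\varphi_4\big((\partial Y)^2+(\partial X)^2\big)\Big],$$

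where $y^m$ are coordinates on $AdS_5$. Using (2.7), we obtain for **any classical string**

$$\boxed{\ \mathcal R_\chi=\frac{\sqrt\lambda}{6\pi N^2}\Big\langle\!\Big\langle\frac{2(\mathcal P_1-3\mathcal Q_1)}{D^3}-\frac{2\mathcal Q_2}{D^2}-\frac{\mathcal P_3+\mathcal Q_3}{D}-9(\mathcal P_4+\mathcal S_4)\Big\rangle\!\Big\rangle\ } \tag{3.4}$$

Here and below, corrections of order $\lambda^0$ are omitted.

**Dilatons.** Now $\phi=\epsilon_3\varphi_3+\epsilon_4\varphi_4$, with no second-order correction. The $\epsilon_3\epsilon_4$ term of $e^{\phi/2}$ is $\frac14\varphi_3\varphi_4$, whereas for axions it was $\frac12\varphi_3\varphi_4$.

The mean curvature of the worldsheet vanishes. A normal displacement $y$ therefore gives $\delta I_i=\frac{\sqrt\lambda}{4\pi}\int\sqrt\gamma\,y\cdot\nabla^\perp\varphi_i$. Let $\mathcal G$ be the inverse of the second variation of the area. Then

$$\mathcal R^c_\phi=\mathcal R_\chi+\frac{\sqrt\lambda}{8\pi}\Big\langle\!\Big\langle\int\!\sqrt\gamma\,\varphi_3\varphi_4+\int\!\sqrt\gamma\int\!\sqrt{\gamma'}\;\nabla^\perp\varphi_3\cdot\mathcal G\cdot\nabla^\perp\varphi_4\Big\rangle\!\Big\rangle . \tag{3.5}$$

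One dilaton and one axion source only $\chi$ at second order. Their connected correlator therefore vanishes at order $\sqrt\lambda$.

**Any number of Lagrangians.** For the chiral Lagrangian $\mathcal L=(O_\phi+iO_\chi)/\sqrt2$ the background is known exactly. It is the D-instanton ansatz [17],

$$e^\phi=1+h,\qquad \chi=\frac{ih}{1+h},\qquad h=\frac1{\sqrt2}\sum_i\epsilon_i\varphi_i ,$$

which solves (3.1) with undeformed Einstein metric. Hence the connected correlator of $n$ Lagrangians, at order $\sqrt\lambda$, is the sum of worldsheet tree diagrams of

$$I=\frac{\sqrt\lambda}{2\pi}\int d^2\sigma\sqrt{(1+h)\,\gamma}. \tag{3.6}$$

No bulk integrals remain. For $n=2$, expanding (3.6) gives $\frac12(\mathcal R^c_\phi-\mathcal R_\chi)$, in agreement with (3.5).

## 4 Explicit correlators involving chiral primaries, circular strings and large-spin operators

### 4.1 Two light chiral primaries

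Take $O_3\propto{\rm tr}\,Z^j$ and $O_4\propto{\rm tr}\,\bar Z^j$, with $j\ge2$ and $Z$ associated with $X_5+iX_6$. Assume that the string lies in $AdS_5\times S^3$, at $X_5=X_6=0$, for all values of its moduli. This includes the highest-weight states of the $su(2)$ and $sl(2)$ sectors, built from the other two complex scalars, whose R-charges are of order $\sqrt\lambda$.

The first-order perturbations carry charge $\pm j$ under rotations of $X_5+iX_6$. They are therefore at least quadratic in $X_5,X_6$, and $I_i=\delta I_i=0$. The factorized term vanishes, and (2.5) gives the leading term of the correlator.

In the $(T,r)$ frame the sources prepare a half-BPS coherent state. Its dual is an LLM geometry [18], with constant dilaton, specified by a droplet $|x|^2\le1+\eta(\psi)$ in a plane with polar angle $\psi$. Denote the average over $\psi$ by a bar. Fixed $N$ requires $\bar\eta=0$, and the energy is $\frac12N^2\overline{\eta^2}$.

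At first order $\eta$ contains only $e^{\pm ij\psi}$. Its $\epsilon_3\epsilon_4$ term is independent of $\psi$, and so vanishes by $\bar\eta=0$. The state has energy $j\epsilon_3\epsilon_4D^{-j}$ at this order, which fixes

$$\overline{\eta^2}=\frac{2j\,\epsilon_3\epsilon_4}{N^2D^j}.$$

The subspace $X_5=X_6=0$ is the axis $x=0$, the fixed locus of the $\mathbb Z_j$ symmetry of the droplet. On it the LLM metric is

$$ds^2=2r\cosh G\,dT^2+\frac{dr^2}{2r\cosh G}+re^{G}d\Omega_3^2+re^{-G}d\tilde\Omega_3^2,$$

$$\frac1{1+e^{2G}}=\frac{r^2}\pi\int_{\rm droplet}\frac{d^2x}{(|x|^2+r^2)^2}=\overline{\Big(\frac{1+\eta}{1+\eta+r^2}\Big)} . \tag{4.1}$$

To second order, the right side of (4.1) is $\xi-(1-\xi)\xi^2\overline{\eta^2}$. Thus $e^G=r(1+g)$ with $g=\frac12\xi\,\overline{\eta^2}$, and

$$\delta(ds^2)=g\Big[(1-2\xi)\Big(\frac{dT^2}{\xi}-\xi\,dr^2\Big)+r^2d\Omega_3^2-d\tilde\Omega_3^2\Big].$$

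In terms of (2.3), its $\epsilon_3\epsilon_4$ coefficient is

$$\delta g=\frac{j\,\xi}{N^2D^j}\big[ds^2_{AdS_5}-d\tilde\Omega_3^2-2A^2-2B^2\big]. \tag{4.2}$$

We insert this in the action and use (2.7) with $k=1$. The $\mathcal P_1$ terms cancel, leaving

$$\boxed{\ \mathcal R_j=\frac{j\sqrt\lambda}{4\pi N^2D^{\,j-1}}\,\langle\!\langle\mathcal S_1-\mathcal Q_1\rangle\!\rangle\ } \tag{4.3}$$

### 4.2 Strings at rest in $AdS_5$

For a string in $\mathbb R\times S^5$ we have $\tau=\kappa\sigma^0$, $\Delta=\sqrt\lambda\,\kappa$ and $K_i=1/(2\cosh(\tau-\tau_i))$. Define

$$\Phi_k(t)=\int d\tau\,K_3^kK_4^k,\qquad \Phi_1=\frac{t}{2\sinh t},\qquad \Phi_{k+1}=-\frac{\Phi_k'}{2k\sinh t}. \tag{4.4}$$

Let $\Delta_\lambda=\lambda\partial_\lambda\Delta$ at fixed quantum numbers. By the Hellmann–Feynman theorem, $\Delta_\lambda$ is half the average Euclidean action per unit $\tau$:

$$\Delta_\lambda=\frac{\sqrt\lambda}{4\kappa}\big(\kappa^2+\langle\!\langle(\partial X)^2\rangle\!\rangle\big).$$

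Therefore

$$\tfrac{\sqrt\lambda}{2\pi}\mathcal P_k=\Delta\Phi_k,\qquad \tfrac{\sqrt\lambda}{2\pi}\mathcal Q_k=-\Delta\Phi_k'',\qquad \tfrac{\sqrt\lambda}{2\pi}\langle\!\langle\mathcal S_k\rangle\!\rangle=(4\Delta_\lambda-\Delta)\Phi_k .$$

Equations (4.3) and (3.4) become

$$\mathcal R_j=\frac{j}{2N^2D^{\,j-1}}\Big[\,2\Delta_\lambda\frac{t}{\sinh t}-\Delta\,\frac{\sinh t\cosh t-t}{\sinh^3t}\Big], \tag{4.5}$$

$$\mathcal R_\chi=\frac{\Delta}{3N^2}\Big[\frac{2(\Phi_1+3\Phi_1'')}{D^3}+\frac{2\Phi_2''}{D^2}+\frac{\Phi_3''-\Phi_3}{D}\Big]-\frac{12\Delta_\lambda}{N^2}\Phi_4 . \tag{4.6}$$

The shape of the string has dropped out. Equation (4.6) holds for every string in $\mathbb R\times S^5$, and (4.5) holds for those satisfying the assumption of Section 4.1.

### 4.3 Two dilatons and a circular string

Consider the rigid circular strings of [20], in their stable range:

$$X_{2a-1}+iX_{2a}=\sqrt{q_a}\,e^{i(\psi_a+m_a\sigma^1)},\qquad \sum_{a=1}^3q_a=1,\qquad \sum_am_aJ_a=0 .$$

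The solution and the dilaton profile are both invariant under a shift of $\sigma^1$ combined with a rotation of $S^5$. Only $\sigma^1$-independent fluctuations of $q_a$, $\psi_a$ and the $AdS_5$ position are therefore sourced.

Write $e^\phi=1+h$. At fixed $J_a$, the Virasoro constraint describes a particle in $AdS_5$ of mass $M$, where

$$M^2=p^2+\sum_a\frac{J_a^2}{q_a}+\lambda(1+h)\sum_am_a^2q_a , \tag{4.7}$$

and $p$ is the momentum on the 2-sphere with coordinates $\sqrt{q_a}$. At $h=0$ the equilibrium has

$$J_a=\sqrt\lambda\,q_a\nu_a,\qquad \nu_a^2-m_a^2\ \text{independent of }a,\qquad M=\Delta,\qquad \Delta_\lambda=\frac{\lambda}{2\Delta}\sum_a m_a^2q_a .$$

Put $\Omega_a=2\sqrt\lambda\,\nu_a/\Delta$, and let $\vec y$ be the displacement from the centre of $AdS_5$. Expanding $M$ with $\sum\delta q_a=0$ gives the quadratic Euclidean Lagrangian

$$L=\Delta+\Delta_\lambda h-\frac{\Delta_\lambda^2}{2\Delta}h^2+\frac\Delta2(\dot{\vec y}^{\,2}+\vec y^{\,2})+\Delta_\lambda\,\vec y\cdot\vec\partial h+\frac\Delta8\sum_a\Big[\frac{\delta\dot q_a^2+\Omega_a^2\delta q_a^2}{q_a}+h\,\Omega_a^2\delta q_a\Big]. \tag{4.8}$$

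At frequency $\omega$, a Lagrange multiplier for the constraint gives

$$\delta q_a=\tfrac12hq_a\Big[\frac{1}{(\omega^2+\Omega_a^2)\,\Sigma(\omega)}-1\Big],\qquad \Sigma(\omega)=\sum_b\frac{q_b}{\omega^2+\Omega_b^2}.$$

The last term of (4.8) then equals $-\frac12\Pi(\omega)|h(\omega)|^2$, where

$$\Pi(\omega)=\frac\Delta{16}\Big[\omega^2+\sum_aq_a\Omega_a^2-\frac1{\Sigma(\omega)}\Big]. \tag{4.9}$$

The displacement $\vec y$ has propagator $1/(\Delta(\omega^2+1))$ and couples through $\vec\partial K_i^4=8\hat n_iK_i^5$.

The one-point function is $\mathcal V_i=-\Delta_\lambda\int d\tau\,\varphi_i=-\Delta_\lambda/(2\sqrt3N)$. Because the dilaton operator changes the coupling, this relation holds with the exact $\Delta(\lambda)$ [2,3].

Finally, $h=\phi+\frac12\phi^2$ shows that the contact term differs from the axion one only through the $h^2$ term of (4.8). Collecting all contributions,

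$$\boxed{\ \mathcal R_\phi=\frac{\Delta_\lambda^2}{12N^2}+\mathcal R_\chi+\frac{12}{N^2}\Big[\frac{\Delta_\lambda^2}{\Delta}\big(\Phi_4+\Psi\cos\theta\big)+\int\frac{d\omega}{2\pi}e^{i\omega t}\,\Pi(\omega)f_4(\omega)^2\Big]\ } \tag{4.10}$$

Here $\mathcal R_\chi$ is given by (4.6), $f_n$ is the Fourier transform (B.1) of $(2\cosh\tau)^{-n}$, and

$$\Psi=64\int\frac{d\omega}{2\pi}\frac{e^{i\omega t}f_5^2}{\omega^2+1}=\frac1{2304}(1-\partial_t^2)(9-\partial_t^2)^2\,\Phi_1 . \tag{4.11}$$

With the one-loop energy inserted in the first term, (4.10) is the complete correlator through order $\sqrt\lambda$.

### 4.4 Large-spin operators and the null Wilson loop

In the limit $S\to\infty$ the folded $(S,J)$ string [21] is

$$\tau=\kappa\sigma^0,\qquad \rho=\mu\sigma^1,\qquad \kappa^2=\mu^2+\nu^2,\qquad J=\sqrt\lambda\,\nu,\qquad \mu\simeq\tfrac1\pi\ln\tfrac{S}{\sqrt\lambda}.$$

Its $AdS$ angle is $\alpha_0-i\tau$, with modulus $\alpha_0$. It consists of two sheets, each covering $-\infty<\rho<\infty$.

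Let the projection of $\hat n_i$ onto the plane of rotation have length $\sin\vartheta_i$ and angle $\alpha_i$. Then

$$K_i^{-1}=2\cosh\rho\cosh(\tau-\tau_i)-2\sin\vartheta_i\sinh\rho\cosh(\tau-i\hat\alpha_i),\qquad \hat\alpha_i=\alpha_i-\alpha_0 .$$

In the coordinates $\zeta_\pm=\tau\pm\rho$ this reads

$$K_i^{-1}=\sum_\pm a_{i\pm}\cosh(\zeta_\pm-c_{i\pm}), \tag{4.12}$$

$$a_{i\pm}e^{c_{i\pm}}=e^{\tau_i}\pm\sin\vartheta_i\,e^{i\hat\alpha_i},\qquad a_{i\pm}e^{-c_{i\pm}}=e^{-\tau_i}\mp\sin\vartheta_i\,e^{-i\hat\alpha_i}.$$

For $\sin\vartheta_i<e^{-|\tau_i|}$ we have ${\rm Re}\,K_i^{-1}>0$, and all integrals below converge. Other configurations are reached by analytic continuation. We write $c_\pm=c_{3\pm}-c_{4\pm}$ and $\partial_\pm=\partial/\partial c_\pm$.

**Axions and chiral primaries.** Appendix B reduces $W_k=\int d\tau\,d\rho\,K_3^kK_4^k$ to a one-dimensional integral. Including both sheets,

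$$\mathcal P_k=\frac{2(\kappa^2+\mu^2)}{\kappa\mu}W_k,\qquad \mathcal S_k=-\frac{2\nu^2}{\kappa\mu}W_k,$$

$$\mathcal Q_k=-\frac{2}{\kappa\mu}\big[\kappa^2(\partial_++\partial_-)^2+\mu^2(\partial_+-\partial_-)^2\big]W_k . \tag{4.13}$$

These determine (3.4) and, for $\nu\ne0$, also (4.3).

On the circle $\vartheta_3=\vartheta_4=0$, which contains the collinear configurations, nothing depends on $\alpha_0$. There $K_i^{-1}=2\cosh\rho\cosh(\tau-\tau_i)$, and the $\rho$ integrals are elementary:

$$\mathcal R_j=\frac{j\sqrt\lambda}{\pi N^2D^{\,j-1}\kappa\mu}\Big[\kappa^2\Phi_1''-\Big(\nu^2+\frac{\mu^2}3\Big)\Phi_1\Big], \tag{4.14}$$

$$\mathcal R_\chi\big|_{\nu=0}=\frac{\sqrt\lambda}{3\pi N^2}\Big[\frac{4(\Phi_1+3\Phi_1'')}{D^3}+\frac{8(5\Phi_2''-4\Phi_2)}{15D^2}+\frac{16(7\Phi_3''-23\Phi_3)}{105D}-\frac{576}{35}\Phi_4\Big].$$

**Dilatons.** Set $\nu=0$. Each sheet is flat, with metric $d\tau^2+d\rho^2$. The dilaton couples linearly only to the three normal modes in $AdS_5$, whose squared masses are $4,2,2$ [21].

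Write $Y=Y_+(\zeta_+)+Y_-(\zeta_-)$, as in (4.12). The normal inside $AdS_3$ is $Y_+-Y_-$. It has norm $-1$ and acts on $K_i$ as

$$\mathcal N=a_+\partial_{a_+}-a_-\partial_{a_-}.$$

The other two normals are constant vectors, and the derivative of $K_i^4$ along them is $8P_i^\perp K_i^5$. Here $P_i^\perp$ is the part of $P_i$ orthogonal to $AdS_3$.

Let $F_n^{(i)}(\omega,p)$ be the Fourier transform (B.2), evaluated at $a_{i\pm}$. Equation (3.5) gives $\mathcal R^c_\phi=\mathcal R_\chi+2\langle\!\langle\mathcal C\rangle\!\rangle$, where one sheet contributes

$$\boxed{\begin{aligned}\mathcal C=\frac{3\sqrt\lambda}{2\pi N^2}\int\frac{d\omega\,dp}{(2\pi)^2}\,&e^{\frac i2[(\omega+p)c_++(\omega-p)c_-]}\Big[F_4^{(3)}F_4^{(4)}\\&-\frac{\mathcal NF_4^{(3)}\,\mathcal NF_4^{(4)}}{\omega^2+p^2+4}+\frac{64\,P_3^\perp\!\cdot\!P_4^\perp\,F_5^{(3)}F_5^{(4)}}{\omega^2+p^2+2}\Big]\end{aligned}} \tag{4.15}$$

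At $\vartheta_i=0$ this simplifies to

$$F_n=2^nf_n(\omega)f_n(p),\qquad \mathcal NF_4=\tfrac14\omega pF_4,\qquad c_\pm=t,\qquad P_3^\perp\cdot P_4^\perp=\cos\theta .$$

The pole at $\omega^2=-p^2-4$ then has positive spectral weight, as reflection positivity requires. On this circle $\mathcal V_i=G_3/G_2$, so $\mathcal R^c_\phi$ is precisely the correction to the formula of [4].

Away from this circle, factorization fails already at order $\lambda$. From (B.2) and a quadratic hypergeometric transformation,

$$\mathcal V_i\propto\frac1{\cos^4\vartheta_i}\,{}_2F_1\Big(1,\tfrac32;\tfrac52;\frac{4\sin^2\vartheta_i\sinh^2(\tau_i-i\hat\alpha_i)}{\cos^4\vartheta_i}\Big).$$

For small $\vartheta_i$, averaging over $\alpha_0$ gives

$$\frac{\langle\!\langle\mathcal V_3\mathcal V_4\rangle\!\rangle}{\langle\!\langle\mathcal V_3\rangle\!\rangle\langle\!\langle\mathcal V_4\rangle\!\rangle}=1+\tfrac{18}{25}\vartheta_3^2\vartheta_4^2\cosh\big[2t-2i(\alpha_3-\alpha_4)\big]+\dots \tag{4.16}$$

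The extra term comes from intermediate states of spin $S\pm2$.

**Wilson loop.** One sheet is an analytic continuation of the surface that ends on a null quadrangle [22]. For that surface $K_i^{-1}$ again has the form (4.12), now with real $a_{i\pm}$ and $c_{i\pm}$. There is no modulus to average over. For $a_{i\pm}>0$, Section 3 gives

$$\frac{\langle W\mathcal L_3\mathcal L_4\rangle}{\langle W\rangle}-\frac{\langle W\mathcal L_3\rangle\langle W\mathcal L_4\rangle}{\langle W\rangle^2}=\tfrac12\,\mathcal C . \tag{4.17}$$

The five conformal invariants are the two ratios $a_{i-}/a_{i+}$, the two shifts $c_\pm$, and the angle between $P_3^\perp$ and $P_4^\perp$.

## 5 Comparison with supergravity and with the OPE

**Supergravity.** For a half-BPS heavy operator, $\Delta=J$ and $\Delta_\lambda=0$. With our polarizations the connected free-field correlator vanishes. The supergravity result of [7,8], given for $j=2$ in Section 2 of [9], reduces to

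$$D^j\mathcal R=\frac{8jJ}{N^2}\int\frac{ds\,ds'}{(4\pi i)^2}\,u^{s/2}v^{s'/2}\,\frac{\Gamma(j-\frac s2)\Gamma(J-\frac s2)}{\Gamma(j-1)\Gamma(J-1)}\,\frac{\Gamma^2(1-\frac{s'}2)\Gamma^2(1+\frac{s+s'}2)}{(2-s)\,s'\,(s+s')}, \tag{5.1}$$

with ${\rm Re}\,s'=-1$ and $1<{\rm Re}\,s<2$.

At large $J$ the integrand scales as $J^{2-s/2}$. Moving the $s$ contour to the right, the pole at $s=2$ dominates and the remainder is at most $O(J^0)$. Setting $s'=-1+i\omega$ in the residue gives

$$D^j\mathcal R\simeq-\frac{jJD}{2N^2}\int\frac{d\omega}{2\pi}\,e^{-i\omega t}\,\frac{\pi^2(\omega^2+1)}{4\cosh^2\frac{\pi\omega}2}=\frac{jJD}{2N^2}\,(\Phi_1''-\Phi_1). \tag{5.2}$$

Since $\Phi_1''-\Phi_1=(t-\sinh t\cosh t)/\sinh^3t$, this is (4.5), including its normalization, for all $j$.

For $j=2$, (5.1) equals $-v\hat D/N^2$ in the notation of [4]. Thus $\hat D$ grows as $J$, rather than as the $J^{1/2}$ estimated there. The line of saddle points has four Gaussian directions, not five.

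**Chiral primary exchange.** The term proportional to $\Delta_\lambda$ is tested by the limit $D\to0$, in which (4.5) gives

$$D^j\mathcal R_j\to-\frac{jD}{3N^2}(\Delta-3\Delta_\lambda). \tag{5.3}$$

This must be the exchange of the $\mathbf{20'}$, whose OPE coefficient is $\sqrt2\,j/N$ [23]. The component that appears has $S^5$ profile $X_5^2+X_6^2-\frac13$, which equals $-\frac13$ on the string. The vertex operator of [1,4] then gives the expectation value

$$-\frac13\cdot\frac{3\sqrt{2\lambda}}{8\pi N}\int d^2\sigma\,\frac{\kappa^2(2\,{\rm sech}^2\tau-1)-(\partial X)^2}{4\cosh^2\tau}=-\frac{\sqrt2}{6N}(\Delta-3\Delta_\lambda).$$

The product of the two factors reproduces (5.3).

For the folded string at $\vartheta=0$, the integrand is instead $K^2(2\kappa^2{\rm sech}^2\tau-2\mu^2\tanh^2\rho)$. The same computation gives $-j\sqrt\lambda\,(\mu^2+2\nu^2)D/(3\pi N^2\kappa\mu)$, which agrees with (4.14).

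**Stress tensor exchange.** At small $t$ we have $\Phi_1+3\Phi_1''\simeq\frac4{15}t^2$ and $\Phi_2''\simeq-\frac1{15}$. Hence (4.6) gives

$$D^4\mathcal R_\chi\to\frac{2\Delta}{45N^2}\,D\,(4t^2-D).$$

The function $D(4t^2-D)$ is the leading term of the conformal block of dimension 4 and spin 2. In this normalization the Ward identity fixes its coefficient to be $\Delta\Delta_L/(360c)$ [24]. With $\Delta_L=4$ and $c=N^2/4$, the two agree.

**Descendants of the heavy operator.** The level-one descendant multiplies the factorized term by $1+\frac{\Delta_L^2}{2\Delta}e^{-t}\cos\theta$. From (4.11), $\Psi\to e^{-t}/18$ at large $t$. Equation (4.10) therefore contains

$$\frac{\Delta_\lambda^2}{12N^2}\Big(1+\frac8\Delta e^{-t}\cos\theta\Big),$$

as required for $\Delta_L=4$.

**Coupling derivative.** A constant $h$ rescales $\lambda$, so (4.8) requires

$$\lambda^2\partial_\lambda^2\Delta=-\Delta_\lambda^2/\Delta-\Pi(0).$$

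To verify this, differentiate the equilibrium conditions at fixed $J_a$:

$$\partial_\lambda\Delta^2=\sum_a m_a^2q_a,\qquad \lambda\partial_\lambda q_a=-\tfrac12q_a\Big(1-\frac{\nu_a^{-2}}{\sum_bq_b\nu_b^{-2}}\Big).$$

These give the required identity with $\Pi$ as in (4.9). In the check performed in [4], the second derivative of $\Delta$ was dropped as subleading.

## 6 Discussion

The connected term contains spectral information that the factorized term does not. For example, the part of (4.5) linear in $t$ gives the binding energy of the light operator to the heavy one.

Put $x=e^{-t+i\theta}$ and take $\bar x\to0$. Then

$$D^{-j}+\mathcal R_j\supset(x\bar x)^{j/2}\Big[(1-x)^{-j}+\frac{2j\Delta_\lambda}{N^2}\,t\,(1-x)^{1-j}\Big].$$

At large $\Delta$, the leading-twist double-trace operator of spin $\ell$ contributes $(x\bar x)^{j/2}x^\ell e^{-\gamma_\ell t}$. Comparing powers of $x$ gives

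$$\gamma_\ell=-\frac{2j(j-1)}{\ell+j-1}\,\frac{\lambda\partial_\lambda\Delta}{N^2}. \tag{6.1}$$

If there is degeneracy, this is the mean weighted by OPE coefficients. It vanishes for a BPS heavy operator, as it should.

The results have two main limitations.

- For the folded string we computed the connected term, but not the one-loop correction to $\mathcal V_i$. That correction contributes to $\langle\!\langle\mathcal V_3\mathcal V_4\rangle\!\rangle$ at the same order. It is not needed for axions, for the chiral primaries of Section 4.1, or for the connected Wilson loop correlator (4.17).
- We have not treated chiral primaries with generic polarizations. They require the LLM metric away from the axis, and a treatment of normalizable zero modes on which $I_i$ depends.

It would also be interesting to determine whether (4.17) has the uniform sign observed at weak coupling in [14].

## Appendix A. Metric sourced by two dilatons or two axions

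This is a short derivation of the truncated graviton exchange of [19], in a convenient gauge. In the frame (2.3), $\varphi_{3,4}\propto e^{\mp4T}\xi^2$. Write $\varphi_3\varphi_4=b\,\xi^4$.

The $\epsilon_3\epsilon_4$ part of the source $\Theta_{mn}=\frac12\partial_m\phi\,\partial_n\phi-\frac14g_{mn}(\partial\phi)^2$ is static and spherically symmetric, with

$$\Theta^r{}_r=-\Theta^T{}_T=8b\,\xi^4,\qquad \Theta_{Tr}=0 .$$

Take

$$ds^2=Fe^{2\beta}dT^2+\frac{dr^2}F+r^2d\Omega_3^2,\qquad F=1+r^2-\frac{m(r)}{r^2}.$$

The Einstein equations reduce to

$$m'=-\tfrac23r^3\Theta^T{}_T=\tfrac{16}3b\,r^3\xi^4,\qquad \beta'=\tfrac13r\xi\,(\Theta^r{}_r-\Theta^T{}_T)=\tfrac{16}3b\,r\,\xi^5 .$$

The angular equation follows from the Bianchi identity. Imposing $m(0)=\beta(\infty)=0$, we find

$$m=\tfrac{4b}9(1-\xi)^2(1+2\xi),\qquad \beta=-\tfrac{2b}3\xi^4 .$$

Hence

$$\delta g=\Big(\frac{2\beta}\xi-\frac m{r^2}\Big)A^2+\frac m{r^4}B^2=\frac{4b}9\Big[(\xi^2+2\xi^3)B^2-(\xi+\xi^2+\xi^3)A^2\Big].$$

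With $G_5=\pi/(2N^2)$, the mass of this solution is $3\pi m(\infty)/(8G_5)=N^2b/3$. For unit-normalized operators of dimension 4 it must equal $4D^{-4}$. Therefore $b=12/(N^2D^4)$, which gives (3.2) and (3.3).

## Appendix B. Worldsheet integrals

The one-dimensional Fourier transform is

$$f_n(\omega)=\int\frac{d\tau\,e^{i\omega\tau}}{(2\cosh\tau)^n}=\frac{\Gamma(\frac{n+i\omega}2)\Gamma(\frac{n-i\omega}2)}{2\Gamma(n)}. \tag{B.1}$$

It satisfies $\Phi_k=\int\frac{d\omega}{2\pi}e^{i\omega t}f_k^2$ and $f_5=f_1(\omega^2+1)(\omega^2+9)/384$. Together these give (4.11).

For the long string, define

$$F_n=\int d\tau\,d\rho\;\frac{e^{i\omega\tau+ip\rho}}{(a_+\cosh\zeta_++a_-\cosh\zeta_-)^n}.$$

Introducing a Schwinger parameter and using $d\tau\,d\rho=\frac12d\zeta_+d\zeta_-$ gives

$$F_n=\frac2{\Gamma(n)}\int_0^\infty ds\,s^{n-1}\,\mathsf K_{i(\omega+p)/2}(a_+s)\,\mathsf K_{i(\omega-p)/2}(a_-s),$$

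where $\mathsf K$ is the modified Bessel function. Formula 6.576.4 of [25] evaluates this integral:

$$F_n=\frac{2^nf_n(\omega)f_n(p)}{a_+^n}\Big(\frac{a_-}{a_+}\Big)^{i(\omega-p)/2}{}_2F_1\Big(\frac{n+i\omega}2,\frac{n-ip}2;\,n;\,1-\frac{a_-^2}{a_+^2}\Big). \tag{B.2}$$

The combination $xK_3^{-1}+(1-x)K_4^{-1}$ again has the form (4.12), with

$$a_\pm^2(x)=x^2a_{3\pm}^2+(1-x)^2a_{4\pm}^2+2x(1-x)\,a_{3\pm}a_{4\pm}\cosh c_\pm .$$

Feynman parametrization therefore gives

$$W_k=\frac{\Gamma(2k)}{\Gamma(k)^2}\int_0^1dx\,[x(1-x)]^{k-1}\,F_{2k}\big|_{a_\pm(x),\ \omega=p=0}. \tag{B.3}$$

In particular,

$$W_1=\int_0^1dx\,\frac{\ln\big(a_+^2(x)/a_-^2(x)\big)}{a_+^2(x)-a_-^2(x)} .$$

## References

[1] K. Zarembo, arXiv:1008.1059.

[2] M. Costa, R. Monteiro, J. Santos and D. Zoakos, arXiv:1008.1070.

[3] R. Roiban and A. Tseytlin, arXiv:1008.4921.

[4] E. Buchbinder and A. Tseytlin, arXiv:1012.3740.

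[5] D. Arnaudov, R. Rashkov and T. Vetsov, arXiv:1103.6145; J. Caetano and J. Escobedo, arXiv:1107.5580.

[6] Z. Bajnok, R. Janik and A. Wereszczyński, arXiv:1404.4556; P. Yang, Y. Jiang, S. Komatsu and J.-B. Wu, arXiv:2103.16580.

[7] L. Rastelli and X. Zhou, arXiv:1608.06624.

[8] F. Aprile, J. Drummond, P. Heslop and H. Paul, arXiv:1802.06889.

[9] D. Binder, S. Chester, S. Pufu and Y. Wang, arXiv:1902.06263.

[10] G. Fardelli, T. Hansen and J. Silva, arXiv:2308.03683.

[11] J. Barrat, A. Gimenez-Grau and P. Liendo, arXiv:2108.13432; A. Gimenez-Grau, arXiv:2306.11896.

[12] J. Chen, Y. Jiang and X. Zhou, arXiv:2602.13570.

[13] M. Colaneri, D. Correa, V. Giraldo-Rivera and N. Ivanovich, arXiv:2610.20602.

[14] S. Abreu, D. Chicherin, V. Sotnikov and S. Zoia, arXiv:2408.05201.

[15] L. Alday, E. Buchbinder and A. Tseytlin, arXiv:1107.5702.

[16] D. Turton and A. Tyukov, arXiv:2408.16834 and arXiv:2512.19392.

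[17] G. Gibbons, M. Green and M. Perry, hep-th/9511080; C.-S. Chu, P.-M. Ho and Y.-Y. Wu, hep-th/9806103; H. Liu and A. Tseytlin, hep-th/9903091.

[18] H. Lin, O. Lunin and J. Maldacena, hep-th/0409174.

[19] E. D'Hoker, D. Freedman, S. Mathur, A. Matusis and L. Rastelli, hep-th/9903196; E. D'Hoker, D. Freedman and L. Rastelli, hep-th/9905049.

[20] G. Arutyunov, J. Russo and A. Tseytlin, hep-th/0311004.

[21] S. Frolov and A. Tseytlin, hep-th/0204226; S. Frolov, A. Tirziu and A. Tseytlin, hep-th/0611269.

[22] M. Kruczenski, R. Roiban, A. Tirziu and A. Tseytlin, arXiv:0707.4254.

[23] S. Lee, S. Minwalla, M. Rangamani and N. Seiberg, hep-th/9806074.

[24] D. Poland, D. Simmons-Duffin and A. Vichi, arXiv:1109.5176.

[25] I. Gradshteyn and I. Ryzhik, *Table of Integrals, Series, and Products*.
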